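\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\overline{\mathbb{E}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Ceil}[1]{\lceil #1\rceil}

\begin{document}

\title{Space-time fractional diffusions with Gaussian noise:\\
existence by adding noise and averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of Chen, Hu, Hu
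and Huang for the Skorohod equation
$\left(\partial^\beta+\frac{\nu}{2}(-\Delta)^{\alpha/2}\right)u=\lambda u\dot W$,
where $\dot W$ is correlated in time and in space. Adding an independent
Gaussian noise makes $\dot W$ white in time. The resulting It\^o equation is
solved by a contraction, and averaging out the added noise gives the Skorohod
solution. No multiple Wiener integral has to be estimated. A separate argument
removes the hypothesis that the fundamental solution is nonnegative.
\end{abstract}

\section{Introduction}

Let $\beta\in(1/2,2)$, $\alpha\in(0,2]$, $\nu>0$ and $\lambda\in\R$. The subject
of this note is the equation
\begin{equation}\label{E:SPDE}
\begin{cases}
\displaystyle\Big(\partial^\beta+\frac{\nu}{2}(-\Delta)^{\alpha/2}\Big)u(t,x)
=\lambda u(t,x)\dot W(t,x), & t>0,\ x\in\R^d,\\[0.5em]
\partial_t^j u(0,x)=u_j(x), & 0\le j<\Ceil{\beta}.
\end{cases}
\end{equation}
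Here $\partial^\beta$ is the Caputo derivative in time, the product is taken in
the Skorohod sense, and $\dot W$ is a centered Gaussian noise with
\[
\E\big[\dot W(t,x)\dot W(s,y)\big]=\gamma(t-s)\Lambda(x-y).
\]
The kernels $\gamma$ and $\Lambda$ are nonnegative and nonnegative definite.
They may be measures, such as $\delta_0$, with the usual reading of the
integrals below. We write $\cF f(\xi)=\int e^{-i\xi\cdot x}f(x)\,\ud x$, and
$\mu=\cF\Lambda$ is the (tempered) spectral measure.

Put $q(\xi)=\nu|\xi|^\alpha/2$. In Fourier variables the operator in
\eqref{E:SPDE} is $\partial^\beta+q$, and this scalar operator is inverted by
Mittag-Leffler functions \cite[Section 4.1]{KST}. Namely, define $G_b$ for
$b>0$ by
\begin{equation}\label{E:G}
\cF G_b(t,\cdot)(\xi)=t^{b-1}E_{\beta,b}\big(-t^\beta q(\xi)\big),\qquad
E_{\beta,b}(z)=\sum_{n\ge0}\frac{z^n}{\Gamma(\beta n+b)}.
\end{equation}
Then the fundamental solution in Duhamel's formula and the solution of the
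homogeneous equation are
\[
Y=G_\beta\qquad\text{and}\qquad
J_0(t,\cdot)=\sum_{0\le j<\Ceil{\beta}}G_{j+1}(t,\cdot)*u_j .
\]

Chen, Hu, Hu and Huang \cite[Theorem 3.5]{CHHH} proved that \eqref{E:SPDE} has a
unique mild solution when $Y\ge0$, $\gamma$ is locally integrable, $J_0$ is
bounded on finite time intervals, and
\begin{equation}\label{E:Dalang}
\int_{\R^d}\frac{\mu(\ud\xi)}{1+|\xi|^{2\alpha-\alpha/\beta}}<\infty .
\end{equation}
For $\beta=1$ and $\alpha=2$ this is Dalang's condition \cite{Dalang}, and the
result is due to Hu, Huang, Nualart and Tindel \cite{HHNT}. Balan and Chen
\cite{BC} extended that case to rough initial data, and Balan and Song \cite{BS}
treated the wave equation. For fractional $\beta$, Chen, Hu and Nualart
\cite{CHN} studied space-time white noise, and Guo, Song and Song \cite{GSS}
studied noise that is rough in space. For noise that is white in time,
\eqref{E:Dalang} is already necessary for the additive equation; see Alessa,
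Alshehri, Majdoub and Mliki \cite[Theorem 1.11]{AAMM}.

The obstacle created by correlation in time is the loss of It\^o's isometry. The
papers \cite{HHNT,CHHH,BS,BC,GSS} get around it by estimating every term of the
Wiener chaos expansion. In \cite{CHHH} one computes the Fourier transform of the
$n$-th kernel, decouples its $n$ frequencies, splits them into high and low ones
in all $2^n$ ways, evaluates integrals over simplices, and sums a double series.

We restore the isometry instead. On a bounded time interval, the covariance of
$W$ is dominated by that of a noise which is white in time. Hence there is an
independent Gaussian noise $W'$ such that $W+W'$ \emph{is} white in time. If $v$
solves the It\^o equation driven by $W+W'$, then
\begin{equation}\label{E:Idea}
u(t,x)=\E\big[v(t,x)\mid W\big]
\end{equation}
solves \eqref{E:SPDE}, by one Gaussian integration by parts. All the steps listed
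in the previous paragraph disappear, and only a one-dimensional integral is left
to estimate.

The ingredients have precedents. The closest is the comparison with white noise
in time in \cite{HHNT,CHHH,BS,BC}, which is carried out on each chaos by an
$n$-variable form of inequality \eqref{E:Dom} below. We need only the case $n=1$,
and use it to construct a coupling. Averaging over an independent Gaussian family
is Mehler's formula for second quantization \cite[Chapter 4]{Janson}, and L\^e
\cite{Le} used the Ornstein--Uhlenbeck case to compare different noise
intensities. That Skorohod integration commutes with Gaussian conditioning is
classical. Quastel, Ram\'{\i}rez and Vir\'ag \cite{QRV} solve a Wick-ordered heat
equation by conditioning on finitely many coordinates of the noise. The treatment
of the It\^o equation follows Dalang \cite{Dalang}, with the weighted norm of
Foondun and Khoshnevisan \cite{FK}, and the change of variable in \eqref{E:Time}
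is also used in \cite{CHHH}. To our knowledge, the construction \eqref{E:Idea} of
the solution for a noise correlated in time is new.

Section \ref{S:Pre} fixes the definitions and Section \ref{S:Main} states the
results. The theorem of \cite{CHHH} is proved in Section \ref{S:Proof}. Sections
\ref{S:Signed} and \ref{S:Mom} are complements which that proof does not use: the
first removes the hypothesis $Y\ge0$, and the second recovers the upper moment
bound of \cite{CHHH}. The appendix proves the two classical facts about
$E_{\beta,b}$ that we need. No result of \cite{CHHH} is assumed.

\section{Preliminary}\label{S:Pre}

Let $\cH_0$ and $\cH$ be the separable Hilbert spaces obtained by completing the
test functions on $\R^d$ and on $\R_+\times\R^d$, modulo null elements, under
\begin{align*}
\langle f,g\rangle_0&=\iint f(y)g(z)\Lambda(y-z)\,\ud y\,\ud z,\\
\langle\varphi,\psi\rangle_{\cH}
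&=\iint\gamma(s-r)\langle\varphi(s),\psi(r)\rangle_0\,\ud s\,\ud r .
\end{align*}
The noise is a centered Gaussian family $\{W(h):h\in\cH\}$ on $(\Omega,P)$ with
covariance $\langle\cdot,\cdot\rangle_\cH$. Set
\[
C_t=\int_{-t}^t\gamma(s)\,\ud s,\qquad
\cE(f)=\iint|f(y)|\,|f(z)|\,\Lambda(y-z)\,\ud y\,\ud z .
\]
By truncation and mollification, a measurable $f$ with $\cE(f)<\infty$ defines an
element of $\cH_0$, and $\|f\|_0^2\le\cE(f)$. Moreover,
\begin{equation}\label{E:Energy}
\cE(f)\le(2\pi)^{-d}\int_{\R^d}|\cF f|^2\,\ud\mu
\qquad\text{for }0\le f\in L^1(\R^d).
\end{equation}
Indeed, if $g_\varepsilon$ is the heat kernel, the definition of $\mu$ and
Fubini's theorem give
$\cE(f*g_\varepsilon)=(2\pi)^{-d}\int|\cF f|^2|\cF g_\varepsilon|^2\,\ud\mu$, and
Fatou's lemma applies as $\varepsilon\to0$.

Let $F=f(W(h_1),\dots,W(h_n))$, where $f$ is smooth and has polynomial growth
together with its derivatives. Put
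$DF=\sum_j\partial_jf(W(h_1),\dots,W(h_n))h_j$. For $W$-measurable
$X\in L^2(\Omega;\cH)$ and $S\in L^2(\Omega)$, one says that $X$ has
\emph{Skorohod integral} $\delta(X)=S$ if
\begin{equation}\label{E:Dual}
\E[FS]=\E\langle DF,X\rangle_\cH\qquad\text{for all such }F;
\end{equation}
see \cite[Section 1.3]{Nualart}. As usual, regarding a square integrable random
field $X(s,y)$ as an element of $L^2(\Omega;\cH)$ means that, for
$F\in L^2(\Omega)$, the vector $\E[FX]\in\cH$ is represented by the function
$\E[FX(s,y)]$. Write
\[
Y_{t,x}(s,y)=Y(t-s,x-y)1_{[0,t)}(s).
\]

\begin{definition}\label{D:Sol}
A \emph{mild solution} of \eqref{E:SPDE} is a random field $u$, adapted to the
filtration of $W$, such that for every $(t,x)$ we have $\E[u(t,x)^2]<\infty$, the
field $Y_{t,x}u$ is Skorohod integrable, and
\begin{equation}\label{E:Mild}
u(t,x)=J_0(t,x)+\lambda\,\delta(Y_{t,x}u)\quad\text{a.s.}
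\end{equation}
\end{definition}

We also use the It\^o integral; see \cite{DQ}. Let $\cK=L^2([0,T];\cH_0)$. A
centered Gaussian family $V$ with covariance $c\langle\cdot,\cdot\rangle_\cK$ is
called \emph{white in time}. An \emph{elementary integrand} is
\begin{equation}\label{E:Elem}
X=G\psi,\qquad G=g(V(\varphi_1),\dots,V(\varphi_m)),\quad g\in C_b^\infty(\R^m),
\end{equation}
where the $\varphi_j\in\cK$ vanish after some time $r$ and $\psi\in\cK$ vanishes
before $r$. Its integral is $\int X\,\ud V=G\,V(\psi)$. These integrands span a
dense subspace of the adapted square integrable $\cK$-valued random variables,
and the integral extends to all of the latter by the isometry
\begin{equation}\label{E:Ito}
\E\Big[\Big(\int X\,\ud V\Big)^2\Big]=c\,\E\|X\|_\cK^2 .
\end{equation}
Integrals that depend measurably on $(t,x)$ are taken in a jointly measurable
version. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

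\section{Main results}\label{S:Main}

\subsection{Existence and uniqueness}

The first statement is Theorem 3.5 of \cite{CHHH}.

\begin{theorem}\label{T:ExUni}
Suppose that
\begin{enumerate}[(1)]
\item $Y\ge0$;
\item $1/2<\beta<2$ and $0<\alpha\le2$;
\item $C_t<\infty$ for all $t>0$;
\item \eqref{E:Dalang} holds;
\item $\widehat C_t:=\sup_{s\le t,\,y\in\R^d}|J_0(s,y)|<\infty$ for all $t>0$.
\end{enumerate}
Then \eqref{E:SPDE} has a unique mild solution $u$, and the Wiener chaos kernels
$f_n(\cdot,t,x)$ of $u(t,x)$ satisfy
\begin{equation}\label{E:Chaos}
\sum_{n\ge0}n!\,\|f_n(\cdot,t,x)\|^2_{\cH^{\otimes n}}<\infty
\qquad\text{for all }(t,x).
\end{equation}
\end{theorem}

See Section \ref{S:Proof} for the proof.

\begin{remark}
The standing continuity assumptions on $\Lambda$ in \cite[Section 2]{CHHH} are
not needed. Linearity of the equation is essential to the method, because
conditional expectation does not commute with a nonlinear coefficient.
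\end{remark}

\subsection{Signed fundamental solutions and the smoothed equation}

Hypothesis (1) can fail. For example, it fails when $\alpha=2$, $1<\beta<2$ and
$d\ge4$ \cite{Pskhu}. In \cite[Theorem 3.14]{CHHH} it is removed for Riesz
kernels $\Lambda$, by means of asymptotics of Fox H-functions. In fact it can be
removed for every $\Lambda$. The same is true for the \emph{smoothed equation} of
\cite[Theorem 3.8]{CHHH}, which is \eqref{E:Mild} with $Y$ replaced by
$Z=G_{\Ceil{\beta}}$.

\begin{theorem}\label{T:Signed}
\begin{enumerate}[(a)]
\item Theorem \ref{T:ExUni} holds without hypothesis (1). Hypothesis (5) holds
whenever the initial data are bounded and measurable.
\item Let $\beta\in(1/2,1]\cup(3/2,2)$ and $\alpha\in(0,2]$. Assume (3), (5) and
\[
\int_{\R^d}\frac{\mu(\ud\xi)}{1+|\xi|^{\alpha(2\Ceil{\beta}-1)/\beta}}<\infty .
\]
Then the conclusion of Theorem \ref{T:ExUni} holds for the smoothed equation,
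whatever the sign of $Z$.
\end{enumerate}
\end{theorem}

We prove this in Section \ref{S:Signed}.

\subsection{Moment bounds}

\begin{theorem}\label{T:Mom}
Assume (2), (3) and (5), and let $\Lambda(x)=|x|^{-\kappa}$ with
$0<\kappa<\min(2\alpha-\alpha/\beta,d)$. Put
\[
\sigma=2\beta-1-\beta\kappa/\alpha>0,\qquad
\Theta_t=\lambda^2C_t\,\Gamma(\sigma)\,\cE(Y(1,\cdot)).
\]
Then $\Theta_t<\infty$ and, for all $p\ge1$,
\begin{equation}\label{E:Mom}
\E\big[|u(t,x)|^p\big]\le\Big(\frac{\widehat C_t}{1-2^{-\sigma/2}}\Big)^p
\exp\big(t\,\Theta_t^{1/\sigma}p^{1+1/\sigma}\big).
\end{equation}
\end{theorem}

We prove this in Section \ref{S:Mom}.

\begin{remark}
Write $\mu(\ud\xi)=C_\kappa|\xi|^{\kappa-d}\ud\xi$. If $Y\ge0$, then
\eqref{E:Energy} gives
\[
\cE(Y(1,\cdot))\le(2\pi)^{-d}C_\kappa(2/\nu)^{\kappa/\alpha}
\int_{\R^d}E_{\beta,\beta}^2(-|\xi|^\alpha)|\xi|^{\kappa-d}\,\ud\xi .
\]
So \eqref{E:Mom} contains the upper bound of \cite[Theorem 3.11]{CHHH}, which is
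written for $\lambda=1$, with the same constant in the exponent. We do not
revisit the lower bound stated there for $\gamma=\delta_0$.
\end{remark}

\section{Proof of Theorem \ref{T:ExUni}}\label{S:Proof}

\begin{proof}[Proof of Theorem \ref{T:ExUni}]
Fix $T>0$ and put $k(t)=\cE(Y(t,\cdot))$.

\medskip\noindent\textbf{Step 1. The function $k$ is integrable on $(0,T)$.}
Since $Y(t,\cdot)$ is nonnegative and has a bounded Fourier transform, it is
integrable. By \eqref{E:Energy}, \eqref{E:G} and the bound
$|E_{\beta,\beta}(-r)|\le C/(1+r)$ from \eqref{E:MLbound},
\begin{equation}\label{E:k}
k(t)\le C\int_{\R^d}\frac{t^{2\beta-2}}{(1+t^\beta q(\xi))^2}\,\mu(\ud\xi).
\end{equation}
Dropping the denominator, or else substituting $s=q^{1/\beta}t$, we get
\begin{equation}\label{E:Time}
\int_0^T\frac{t^{2\beta-2}\,\ud t}{(1+t^\beta q)^2}
\le\min\bigg\{\frac{T^{2\beta-1}}{2\beta-1},\
\frac{1}{q^{2-1/\beta}}\int_0^\infty\frac{s^{2\beta-2}\,\ud s}{(1+s^\beta)^2}\bigg\}.
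\end{equation}
The last integral is finite because $\beta>1/2$. So the right side is
$\mu$-integrable by \eqref{E:Dalang}.

\medskip\noindent\textbf{Step 2. Adding noise.}
For a test function $\varphi$ on $(0,T)\times\R^d$,
\begin{equation}\label{E:Dom}
\|\varphi\|_\cH^2\le\int_0^T\!\!\int_0^T\gamma(s-r)\,
\frac{\|\varphi(s)\|_0^2+\|\varphi(r)\|_0^2}{2}\,\ud s\,\ud r
\le C_T\|\varphi\|_\cK^2 .
\end{equation}
Hence the identity extends to a bounded map $\cK\to\cH$, which we omit from the
notation, and the form
$C_T\langle\cdot,\cdot\rangle_\cK-\langle\cdot,\cdot\rangle_\cH$ is nonnegative
definite on $\cK$. Let $W'$ be a centered Gaussian family with this covariance on
a second probability space $(\Omega',P')$. On $\Omega\times\Omega'$ the noise
\[
V=W+W'
\]
has covariance $C_T\langle\cdot,\cdot\rangle_\cK$, so it is white in time. We
write $\E'$ for integration over $\Omega'$ and $\bE=\E\E'$.

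\medskip\noindent\textbf{Step 3. Solving the It\^o equation.}
For $a>0$, let $\cB$ be the Banach space of measurable $V$-adapted fields on
$[0,T]\times\R^d$, modulo versions, for which
$N(v)=\sup_{t,x}e^{-at}\|v(t,x)\|_2$ is finite. For $v\in\cB$ we have
$\bE|v(s,y)v(s,z)|\le e^{2as}N(v)^2$. Hence, by \eqref{E:Ito},
\begin{equation}\label{E:Contr}
\begin{aligned}
e^{-2at}\Big\|\int Y_{t,x}v\,\ud V\Big\|_2^2
&\le C_T\,N(v)^2\int_0^te^{-2a(t-s)}k(t-s)\,\ud s\\
&\le C_T\,N(v)^2\int_0^Te^{-2as}k(s)\,\ud s .
\end{aligned}
\end{equation}
By Step 1 the last integral tends to $0$ as $a\to\infty$, and $J_0\in\cB$ by (5).
For large $a$, the contraction principle gives a unique $v\in\cB$ such that
\begin{equation}\label{E:v}
v(t,x)=J_0(t,x)+\lambda\int Y_{t,x}v\,\ud V .
\end{equation}

\medskip\noindent\textbf{Step 4. Averaging.}
We claim that, for every $V$-adapted $X\in L^2(\Omega\times\Omega';\cK)$, the
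average $\E'X$ is Skorohod integrable with respect to $W$ and
\begin{equation}\label{E:Avg}
\E'\int X\,\ud V=\delta(\E'X).
\end{equation}
The variables $F$ and $DF$ in \eqref{E:Dual} do not depend on $\omega'$, so the
claim amounts to
\[
\bE\Big[F\int X\,\ud V\Big]=\bE\langle DF,X\rangle_\cH .
\]
Both sides are linear and continuous in $X$, by \eqref{E:Ito} and \eqref{E:Dom}.
We may therefore take $X=G\psi$ as in \eqref{E:Elem}. The variable $V(\psi)$ is
uncorrelated with the arguments $V(\varphi_j)$ of $G$, and has covariance
$\langle h_j,\psi\rangle_\cH$ with the arguments $W(h_j)$ of $F$. Now use the
integration by parts formula
$\E[\zeta_0\Phi(\zeta)]=\sum_j\E[\zeta_0\zeta_j]\,\E[\partial_j\Phi(\zeta)]$ for a
centered Gaussian vector $(\zeta_0,\zeta)$. It gives
\[
\bE\big[FG\,V(\psi)\big]=\bE\big[G\langle DF,\psi\rangle_\cH\big],
\]
which is the claim.

Set $u=\E'v$. By Jensen's inequality, $\|u(t,x)\|_2\le\|v(t,x)\|_2<\infty$. The
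field $u$ is adapted to $W$, because $v(t,x)$ is a function of $W+W'$ up to time
$t$. By Fubini's theorem, $\E'[Y_{t,x}v]=Y_{t,x}u$. Applying $\E'$ to \eqref{E:v}
and using \eqref{E:Avg}, we obtain \eqref{E:Mild} for $t\le T$.

\medskip\noindent\textbf{Step 5. Uniqueness.}
Let $w$ be the difference of two mild solutions on $[0,T]$, and let $F$ be a
polynomial in finitely many $W(h_j)$. Then $DF=\sum_jF_jh_j$ with polynomials
$F_j$ of lower degree, and \eqref{E:Dual} gives
\[
\E[Fw(t,x)]=\lambda\sum_j\big\langle h_j,\,Y_{t,x}\,\E[F_jw]\big\rangle_\cH .
\]
For constant $F$ the sum is empty. By induction on the degree, $\E[Fw(t,x)]=0$
for all $F$ and all $(t,x)$. Polynomials are dense in $L^2(\sigma(W))$, so
$w(t,x)=0$ a.s.

In particular the solutions constructed for $T=1,2,\dots$ are consistent, and
define a solution for all times. Finally, the sum in \eqref{E:Chaos} equals
$\E[u(t,x)^2]$ by Parseval's identity.
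\end{proof}

\section{Proof of Theorem \ref{T:Signed}}\label{S:Signed}

The sign of $Y$ was used only to obtain \eqref{E:k}. It therefore suffices to
find a nonnegative majorant whose Fourier transform obeys the same bound. We get
one from the contour integral of the resolvent, a standard device for Volterra
equations of parabolic type \cite{Pruss}.

\begin{proof}[Proof of Theorem \ref{T:Signed}]
Fix $b>0$. We construct $Q\ge|G_b|$ such that $Q(t,\cdot)\in L^1(\R^d)$ and
\begin{equation}\label{E:Q}
|\cF Q(t,\cdot)(\xi)|\le\frac{C\,t^{b-1}}{1+t^\beta q(\xi)} .
\end{equation}
By \eqref{E:G}, $G_b(t,x)=t^{b-1-d\beta/\alpha}G_b(1,t^{-\beta/\alpha}x)$. Scaling
$Q$ in the same way, we need only treat $t=1$.

Let $\cA$ be the Banach algebra of functions $c+\cF f$, with $c\in\mathbb{C}$,
$f\in L^1(\R^d)$ and norm $|c|+\|f\|_{L^1}$. Dilations of $\xi$ preserve this
norm. Wiener's lemma states that an element of $\cA$ whose modulus is bounded
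away from zero is invertible in $\cA$ \cite[Chapter 11]{Rudin}. Let $p_s$ be the
stable density with $\cF p_s=e^{-sq}$. Then $R=\int_0^\infty e^{-s}p_s\,\ud s$ is
a probability density and $\cF R=1/(1+q)$.

For $w\in\mathbb{C}\setminus(-\infty,0]$, Wiener's lemma applies to
$(w+q)/(1+q)=1+(w-1)\cF R$. Multiplying the inverse by $\cF R$, we see that
$1/(w+q)$ lies in $\cA$ and depends continuously on $w$. Take $\theta$ and the
contour $L$ from the appendix. On the compact arc $|w|=1$,
$|\arg w|\le\beta\theta$, the norm of $1/(w+q)$ is at most some $M$. By dilation
it is at most $M/|w|$ on the whole sector $|\arg w|\le\beta\theta$. For $z\in L$
we have $|z|\ge1$, and hence
\[
\Big\|\frac{1+q}{z^\beta+q}\Big\|_\cA
=\Big\|1+\frac{1-z^\beta}{z^\beta+q}\Big\|_\cA\le1+2M .
\]
Consequently the integral given by \eqref{E:Hankel},
\[
(1+q)E_{\beta,b}(-q)=\frac1{2\pi i}\int_Le^zz^{\beta-b}\,\frac{1+q}{z^\beta+q}\,\ud z,
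\]
converges in $\cA$ to an element $c+\cF f$. Thus $G_b(1,\cdot)=cR+f*R$, and
$Q(1,\cdot)=|c|R+|f|*R$ has the required properties.

For (a), take $b=\beta$. Then $k(t)\le\cE(Q(t,\cdot))$, so \eqref{E:Energy} and
\eqref{E:Q} yield \eqref{E:k}. The rest of Section \ref{S:Proof} is unchanged.
Taking $\xi=0$ in \eqref{E:Q} gives $\|G_{j+1}(t,\cdot)\|_{L^1}\le Ct^j$, which
proves (5) for bounded data.

For (b), take $b=\Ceil{\beta}$. In \eqref{E:k} and \eqref{E:Time} the exponents
$2\beta-2$, $2\beta-1$ and $2-1/\beta$ become $2b-2$, $2b-1$ and $(2b-1)/\beta$.
The integral $\int_0^\infty s^{2b-2}(1+s^\beta)^{-2}\ud s$ is finite because
$1/2<b<\beta+1/2$. So Step 1 holds for $Z$, and Steps 2--5 use nothing else about
the kernel.
\end{proof}

\section{Proof of Theorem \ref{T:Mom}}\label{S:Mom}

We use Zakai's inequality \cite{Zakai}: if $M$ is a continuous martingale with
$M_0=0$ and $\ud\langle M\rangle_s=H_s\,\ud s$, then
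\begin{equation}\label{E:Zakai}
\|M_t\|_r^2\le(r-1)\int_0^t\|H_s\|_{r/2}\,\ud s,\qquad r\ge2 .
\end{equation}
It is obtained, after stopping, by integrating the inequality
$\frac{\ud}{\ud s}\|M_s\|_r^r\le\frac{r(r-1)}{2}\|M_s\|_r^{r-2}\|H_s\|_{r/2}$,
which follows from It\^o's formula and H\"older's inequality.

\begin{proof}[Proof of Theorem \ref{T:Mom}]
The assumption on $\kappa$ implies \eqref{E:Dalang}, so $k$ is locally integrable
by Section \ref{S:Signed}. Scaling gives $k(s)=k(1)s^{\sigma-1}$, and hence
$\Theta_t<\infty$. We may assume $\Theta_t>0$, since otherwise $u=J_0$ up to time
$t$.

Take $T=t$, $r=\max(p,2)$ and $a=(p\Theta_t)^{1/\sigma}$, and repeat Step 3 with
$\|\cdot\|_r$ in place of $\|\cdot\|_2$. By \eqref{E:Zakai} and the inequalities
of Minkowski and Cauchy--Schwarz, \eqref{E:Contr} holds with the extra factor
$r-1\le p$. The square of the contraction constant is therefore at most
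\[
p\lambda^2C_t\int_0^\infty e^{-2as}k(s)\,\ud s=p\,\Theta_t\,(2a)^{-\sigma}=2^{-\sigma}.
\]
The fixed point belongs to $\cB$, so it is the field $v$ of \eqref{E:v}. Its new
norm satisfies $N(v)\le\widehat C_t+2^{-\sigma/2}N(v)$. By Jensen's inequality,
\[
\|u(t,x)\|_p\le\|v(t,x)\|_r\le\frac{\widehat C_t\,e^{at}}{1-2^{-\sigma/2}},
\]
which is \eqref{E:Mom}.
\end{proof}

\appendix
\section{Mittag-Leffler function}

The following two facts are classical \cite[Theorems 1.1 and 1.6]{Podlubny}. Let
$0<\beta<2$ and $b>0$, and fix $\theta$ with $\pi/2<\theta<\min(\pi,\pi/\beta)$.
Let $L$ consist of the rays $\{\arg z=\pm\theta,\ |z|\ge1\}$ and the arc
$\{|z|=1,\ |\arg z|\le\theta\}$, oriented upwards. Then, for all $r\ge0$,
\begin{align}
E_{\beta,b}(-r)&=\frac1{2\pi i}\int_L\frac{e^zz^{\beta-b}}{z^\beta+r}\,\ud z,
\label{E:Hankel}\\
|E_{\beta,b}(-r)|&\le\frac{C}{1+r}.\label{E:MLbound}
\end{align}
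Indeed, $e^z$ decays exponentially along $L$, and
$|z^\beta+r|\ge\cos(\beta\theta/2)(1+r)$ there. So the right side of
\eqref{E:Hankel} is analytic in $r$ near $[0,\infty)$ and is bounded by
$C/(1+r)$. For $r<1$, expand it in powers of $r$ and apply Hankel's formula
$\frac1{2\pi i}\int_Le^zz^{-s}\,\ud z=1/\Gamma(s)$. This gives the series for
$E_{\beta,b}(-r)$, and \eqref{E:Hankel} follows for all $r\ge0$ by analytic
continuation.

\begin{thebibliography}{99}

\bibitem{AAMM} R.~Alessa, A.~Alshehri, M.~Majdoub, E.~Mliki.
A sharp Dalang condition for time-space fractional SPDEs driven by fractional
Gaussian noise. {\it Preprint arXiv:2612.09631} (2026).

\bibitem{BC} R.~M.~Balan, L.~Chen.
Parabolic Anderson model with space-time homogeneous Gaussian noise and rough
initial condition. {\it J. Theoret. Probab.} 31 (2018), 2216--2265.

\bibitem{BS} R.~M.~Balan, J.~Song.
Hyperbolic Anderson model with space-time homogeneous Gaussian noise.
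{\it ALEA Lat. Am. J. Probab. Math. Stat.} 14 (2017), 799--849.

\bibitem{CHHH} L.~Chen, G.~Hu, Y.~Hu, J.~Huang.
Space-time fractional diffusions in Gaussian noisy environment.
{\it Stochastics} 89 (2017), 171--206. Theorem numbers refer to arXiv:1508.00252.

\bibitem{CHN} L.~Chen, Y.~Hu, D.~Nualart.
Nonlinear stochastic time-fractional slow and fast diffusion equations on $\R^d$.
{\it Stochastic Process. Appl.} 129 (2019), 5073--5112.

\bibitem{Dalang} R.~C.~Dalang.
Extending the martingale measure stochastic integral with applications to
spatially homogeneous s.p.d.e.'s. {\it Electron. J. Probab.} 4 (1999), no.~6.

\bibitem{DQ} R.~C.~Dalang, L.~Quer-Sardanyons.
Stochastic integrals for spde's: a comparison.
{\it Expo. Math.} 29 (2011), 67--109.

\bibitem{FK} M.~Foondun, D.~Khoshnevisan.
Intermittence and nonlinear parabolic stochastic partial differential equations.
{\it Electron. J. Probab.} 14 (2009), 548--568.

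\bibitem{GSS} Y.~Guo, J.~Song, X.~Song.
Stochastic fractional diffusion equations with Gaussian noise rough in space.
{\it arXiv:2303.11939} (2023).

\bibitem{Janson} S.~Janson.
{\it Gaussian Hilbert spaces.} Cambridge University Press, 1997.

\bibitem{KST} A.~A.~Kilbas, H.~M.~Srivastava, J.~J.~Trujillo.
{\it Theory and applications of fractional differential equations.}
Elsevier, 2006.

\bibitem{Le} K.~L\^e.
A remark on a result of Xia Chen.
{\it Statist. Probab. Lett.} 118 (2016), 124--126.

\bibitem{HHNT} Y.~Hu, J.~Huang, D.~Nualart, S.~Tindel.
Stochastic heat equations with general multiplicative Gaussian noises: H\"older
continuity and intermittency. {\it Electron. J. Probab.} 20 (2015), no.~55.

\bibitem{Nualart} D.~Nualart.
{\it The Malliavin calculus and related topics.} Second edition. Springer, 2006.

\bibitem{Podlubny} I.~Podlubny.
{\it Fractional differential equations.} Academic Press, 1999.

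\bibitem{Pruss} J.~Pr\"uss.
{\it Evolutionary integral equations and applications.} Birkh\"auser, 1993.

\bibitem{Pskhu} A.~V.~Pskhu.
The fundamental solution of a diffusion-wave equation of fractional order.
{\it Izv. Math.} 73 (2009), 351--392.

\bibitem{QRV} J.~Quastel, A.~Ram\'{\i}rez, B.~Vir\'ag.
KPZ fluctuations in the planar stochastic heat equation.
{\it arXiv:2210.13607} (2022).

\bibitem{Rudin} W.~Rudin.
{\it Functional analysis.} Second edition. McGraw-Hill, 1991.

\bibitem{Zakai} M.~Zakai.
Some moment inequalities for stochastic integrals and for solutions of stochastic
differential equations. {\it Israel J. Math.} 5 (1967), 170--176.

\end{thebibliography}
\end{document}
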